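\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}

\title[Tight designs of harmonic index $2e$ and $\{8,4\}$]{A short proof of the non-existence of tight spherical designs of harmonic index $2e$ and $\{8,4\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spherical design of harmonic index $T$ is a finite subset of $S^{n-1}$ over which every homogeneous harmonic polynomial with degree in $T$ sums to zero. It is called tight if it attains a Fisher type lower bound. Zhu, Bannai, Bannai, Kim and Yu proved that for $n\geq 3$ there are no tight designs of harmonic index $6$, $8$ or $\{8,4\}$, and none of harmonic index $2e$ when $e\geq 3$ is fixed and $n$ is large.

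We derive all of these statements from one elementary lemma. Differentiating the design condition twice shows that such a design would also have harmonic index $2$, and this leads at once to a contradiction. The same argument excludes harmonic index $2e$ for every $e\geq 2$ and every $n\geq 3$. No bounds or integrality theorems for few-distance sets, elliptic curves, semidefinite programming or computer calculations are used.
\end{abstract}

\noindent Keywords: spherical design of harmonic index, Gegenbauer polynomial, Fisher type lower bound, tight design, tight frame

\section{Introduction and spherical designs of harmonic index $T$}
\label{sec:intro}

\noindent
Let $S^{n-1}$ be the unit sphere of $\mathbb{R}^n$, $n\geq 2$, and let $\mathrm{Harm}_k^n$ be the space of real homogeneous harmonic polynomials of degree $k$ on $\mathbb{R}^n$. The letter $Y$ always stands for a finite non-empty subset of $S^{n-1}$, and
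\[ I(Y)=\{\x\cdot\y \;:\; \x,\y\in Y,\ \x\neq\y\}. \]

\begin{definition}[Spherical designs of harmonic index $T$]
Let $T$ be a set of positive integers. We say that $Y$ is a \textit{spherical design of harmonic index $T$} if
\[ \sum_{\y\in Y}f(\y)=0 \qquad\mbox{whenever } k\in T \mbox{ and } f\in\mathrm{Harm}_k^n. \]
When $T=\{t\}$ we speak of \textit{harmonic index $t$}.
\end{definition}

Taking $T=\{1,\ldots,t\}$ gives the spherical $t$-designs of Delsarte--Goethals--Seidel \cite{DGS1977} (1977). Bannai--Okuda--Tagami \cite{BOT2015} (2015) found a Fisher type lower bound for harmonic index $t$ and began the classification of the tight designs, those attaining the bound. Okuda--Yu \cite{OY2016} (2016) completed the case $t=4$ by a semidefinite programming bound for equiangular lines.

Zhu--Bannai--Bannai--Kim--Yu \cite{ZBBKY} (2015) then proved that tight designs do not exist in the following cases:
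\begin{enumerate}
\item[(a)] harmonic index $6$ or $8$, for all $n\geq 3$;
\item[(b)] harmonic index $2e$ with $e\geq 3$ fixed, for all sufficiently large $n$;
\item[(c)] harmonic index $\{8,4\}$, for all $n\geq 2$.
\end{enumerate}
For (a) and (b) they compare the Fisher type bound with upper bounds for two-distance sets. Their proof of (c) treats three ranges of $n$. It uses Nozaki's integrality theorems \cite{N2011}, the integral points of an elliptic curve, a check of the dimensions up to $75$, and a semidefinite program for $n=8$.

The purpose of this paper is to prove (a), (b) and (c) by one short argument. Section~\ref{sec:Fisher} recalls the Fisher type bounds. Section~\ref{sec:lemma} contains the lemma on which everything rests. In Section~\ref{sec:2e} we exclude harmonic index $2e$ for \emph{all} $e\geq 2$ and $n\geq 3$ (Theorem~\ref{thm:2e}). This contains (a), (b) and the non-existence theorem of Okuda--Yu; we have not found the general statement in the literature. In Section~\ref{sec:84} we prove (c) (Theorem~\ref{thm:84}). Section~\ref{sec:remarks} has some concluding remarks.

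The techniques are (i) the linear programming inequality of \cite{DGS1977}, (ii) Sonin's classical method for comparing the extrema of a Gegenbauer polynomial, already applied to this problem in \cite{BOT2015} through \cite{S1975}, and (iii) a second derivative along great circles through a point of the design. The simplification comes from (iii), which has several relatives. Looking at a design from one of its points is the idea behind the derived designs of \cite[Section 8]{DGS1977}. Differentiating a design identity is a standard device in Venkov's work \cite{V2001}. Closest to our argument is \cite{OY2016}, which decomposes $\mathrm{Harm}_4^n$ under the stabilizer of a point and uses the component of degree $3$ in an inequality. In that language, we use the component of degree $2$ in an equality.

\section{Fisher type lower bounds and tight spherical designs}
\label{sec:Fisher}

\noindent
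We fix $n$ and use the \textit{monic Gegenbauer polynomials}
\begin{equation}\label{eq:q}
q_k(u)=\sum_{j=0}^{\lfloor k/2\rfloor}\frac{(-1)^j\,k!}{2^j\,j!\,(k-2j)!}\cdot\frac{u^{k-2j}}{\prod_{i=1}^{j}(n+2k-2-2i)}.
\end{equation}
They are positive multiples of the polynomials $Q_{n,k}$ of \cite{DGS1977,ZBBKY}, which are normalized by $Q_{n,k}(1)=\dim\mathrm{Harm}_k^n$. We quote only the following textbook facts (see \cite[Section 3]{DGS1977} and \cite[Sections 3.3 and 4.7]{S1975}).
\begin{enumerate}
\item[(G1)] For each $\x\in S^{n-1}$, the function $\y\mapsto q_k(\x\cdot\y)$ on $S^{n-1}$ is the restriction of an element of $\mathrm{Harm}_k^n$.
\item[(G2)] The zeros of $q_k$ are real and simple, and they lie in $(-1,1)$.
\item[(G3)] $(1-u^2)q_k''-(n-1)uq_k'+k(k+n-2)q_k=0$.
\end{enumerate}

Let $Y$ be a spherical design of harmonic index $T$, with $T$ finite, and let $F=c+\sum_{k\in T}f_kq_k$ with real $c$ and $f_k$. By (G1),
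\begin{equation}\label{eq:const}
\sum_{\y\in Y}F(\x\cdot\y)=c\,|Y| \qquad\mbox{for every } \x\in S^{n-1}.
\end{equation}
If $c>0$ and $F\geq 0$ on $[-1,1]$, then taking $\x\in Y$ in \eqref{eq:const} gives the Fisher type inequality
\begin{equation}\label{eq:Fisher}
|Y|\geq \frac{F(1)}{c}, \quad\mbox{with equality if and only if $F$ vanishes on $I(Y)$.}
\end{equation}

For $T=\{t\}$ one takes $F=c+q_t$ with $c=-\min_{[-1,1]}q_t$. This gives the bound
\[ b_{n,t}=1+\frac{q_t(1)}{c} \]
of \cite[Theorem 1.2]{BOT2015}. For $T=\{8,4\}$ the bound of \cite[Section 6]{ZBBKY}, which we derive again in Section~\ref{sec:84}, is
\[ b_{n,\{8,4\}}=\frac{(n+1)(n+2)(n+5)(n+6)}{252}. \]

\begin{definition}[Tight designs, \cite{BOT2015,ZBBKY}]
A spherical design $Y$ of harmonic index $t$ (resp.\ $\{8,4\}$) on $S^{n-1}$ is \textit{tight} if $|Y|=b_{n,t}$ (resp.\ $|Y|=b_{n,\{8,4\}}$).
\end{definition}

\section{A criterion for harmonic index $2$}
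\label{sec:lemma}

\noindent
The inequality \eqref{eq:Fisher} uses \eqref{eq:const} only at the points of $Y$. Since \eqref{eq:const} holds on the whole sphere, we may also differentiate it. The conclusion of the next lemma says that $Y$ is a tight frame, or equivalently that $Y$ has harmonic index $2$.

\begin{lemma}\label{lem:key}
Let $n\geq 3$, $|Y|\geq 3$ and $-1\notin I(Y)$. Suppose that $G$ is a real polynomial such that
\begin{enumerate}
\item[(1)] $\sum_{\y\in Y}G(\x\cdot\y)$ is independent of $\x\in S^{n-1}$;
\item[(2)] $G''$ takes one and the same value $\kappa\neq 0$ at all points of $I(Y)$.
\end{enumerate}
Then
\[ \sum_{\y\in Y}(\x\cdot\y)^2=\frac{|Y|}{n} \qquad\mbox{for every } \x\in S^{n-1}. \]
\end{lemma}

\begin{proof}
Let $\z\in Y$ and let $\vv$ be a unit vector orthogonal to $\z$. Put $\x=\z\cos\theta+\vv\sin\theta$ in (1) and differentiate twice at $\theta=0$:
\[ \sum_{\y\in Y}G''(\z\cdot\y)\,(\vv\cdot\y)^2=\sum_{\y\in Y}(\z\cdot\y)\,G'(\z\cdot\y). \]
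The term $\y=\z$ on the left is zero, so by (2) the left side is $\kappa\sum_{\y\in Y}(\vv\cdot\y)^2$. The right side does not involve $\vv$. Hence the quadratic form $R(\x)=\sum_{\y\in Y}(\x\cdot\y)^2$ is constant on the unit vectors of the hyperplane $\z^{\perp}$.

As $n\geq 3$, any two hyperplanes share a unit vector, so this constant $\mu$ is the same for all $\z\in Y$. Thus the quadratic form $R(\x)-\mu\,\x\cdot\x$ vanishes on each $\z^\perp$, and is divisible by each linear form $\z\cdot\x$. These linear forms are pairwise non-proportional and there are at least three of them, so $R(\x)=\mu\,\x\cdot\x$ identically. Taking traces gives $|Y|=n\mu$.
\end{proof}

\section{The non-existence of tight spherical designs of harmonic index $2e$}
\label{sec:2e}

\begin{theorem}\label{thm:2e}
If $n\geq 3$ and $t\geq 4$ is even, then $S^{n-1}$ contains no tight spherical design of harmonic index $t$.
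\end{theorem}

\begin{proof}
Write $q=q_t$ and $\lambda=t(t+n-2)$. The polynomial $q$ is even. By (G2) and Rolle's theorem, the zeros of $q'$ are real and simple and interlace those of $q$. Let $\alpha$ be the largest zero of $q'$. Then $0<\alpha<1$, $q(\alpha)<0$ and $q''(\alpha)\neq 0$.

We first locate the minimum of $q$ by Sonin's method. By (G3), the function $g=q^2+(1-u^2)(q')^2/\lambda$ has derivative $2(n-2)u(q')^2/\lambda$, so it is strictly increasing on $[0,1]$. Since $g=q^2$ at the zeros of $q'$ and at $1$, we get
\[ |q(\beta)|<|q(\alpha)|<q(1) \qquad\mbox{for each zero $\beta\in[0,\alpha)$ of $q'$.} \]
Therefore the minimum of $q$ on $[-1,1]$ is attained exactly at $\pm\alpha$, and $b_{n,t}>2$.

Next, \eqref{eq:q} gives
\[ \frac{q'(u)}{tu}=u^{t-2}-\frac{(t-1)(t-2)}{2(n+2t-4)}\,u^{t-4}+\cdots. \]
As a polynomial in $u^2$ this has $(t-2)/2$ real roots. The largest is $\alpha^2$, and it is at least their mean. Since $(t-2)(n-2)>0$, we obtain
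\begin{equation}\label{eq:alpha}
\alpha^2\geq\frac{t-1}{n+2t-4}>\frac{1}{n}.
\end{equation}

Now suppose that $Y$ is a tight design. Then $|Y|\geq 3$, and $I(Y)\subseteq\{\pm\alpha\}$ by \eqref{eq:Fisher}. Since $q''(-\alpha)=q''(\alpha)\neq0$, Lemma~\ref{lem:key} applies with $G=q$, condition (1) being \eqref{eq:const}. For $\z\in Y$ it gives
\[ \frac{|Y|}{n}=\sum_{\y\in Y}(\z\cdot\y)^2=1+(|Y|-1)\alpha^2. \]
The right side exceeds $|Y|/n$ by \eqref{eq:alpha}, a contradiction.
\end{proof}

\begin{remark}
The last step is the familiar fact that an equiangular tight frame has $\alpha^2<1/n$; compare the relative bound of Lemmens--Seidel \cite{LS1973}. Both hypotheses of the theorem are needed. An orthonormal basis is a tight design for $t=2$, and two unit vectors at angle $\pi/t$ form a tight design for $n=2$ \cite{BOT2015}.
\end{remark}

\section{The non-existence of tight spherical designs of harmonic index $\{8,4\}$}
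\label{sec:84}

\noindent
We first write down the polynomial behind the bound $b_{n,\{8,4\}}$. By \eqref{eq:q},
\begin{align*}
q_4&=u^4-\frac{6u^2}{n+4}+\frac{3}{(n+2)(n+4)},\\
q_8&=u^8-\frac{28u^6}{n+12}+\frac{210u^4}{(n+10)(n+12)}-\frac{420u^2}{(n+8)(n+10)(n+12)}\\
&\qquad+\frac{105}{(n+6)(n+8)(n+10)(n+12)}.
\end{align*}
Put
\[ D=(n+8)(n+12),\qquad P(u)=Du^4-14(n+8)u^2+21,\qquad F=P^2. \]
Then
\begin{equation}\label{eq:F}
F=D^2q_8+\frac{28(n+4)(n+5)(n+8)}{n+10}\,q_4+\frac{252(n+1)(n+5)}{(n+2)(n+6)}.
\end{equation}
Indeed, the coefficients of $u^8$ and $u^6$ visibly agree. For those of $u^4$, $u^2$ and $1$, the equalities to be checked reduce to
\begin{align*}
(17n+148)(n+10)&=15(n+8)(n+12)+2(n+4)(n+5),\\
7(n+10)&=5(n+12)+2(n+5),\\
21(n+2)(n+6)(n+10)&=5(n+2)(n+8)(n+12)+4(n+5)(n+6)(n+8)\\
&\qquad+12(n+1)(n+5)(n+10).
\end{align*}
Since $P(\pm1)=(n+1)(n+5)$, the inequality \eqref{eq:Fisher} for this $F$ reads $|Y|\geq b_{n,\{8,4\}}$. Up to a positive factor, $F$ is the polynomial used in \cite[Section 6]{ZBBKY}.

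\begin{theorem}\label{thm:84}
For every $n\geq 2$, the sphere $S^{n-1}$ contains no tight spherical design of harmonic index $\{8,4\}$.
\end{theorem}

\begin{proof}
For $n=2$ the bound is $8/3$, which is not an integer. Let $n\geq 3$ and suppose that $Y$ is a tight design. Then $|Y|\geq b_{3,\{8,4\}}>3$. By \eqref{eq:Fisher}, $P$ vanishes on $I(Y)$; in particular $-1\notin I(Y)$.

Completing the square gives
\[ (P')^2=16u^2\bigl(Du^2-7(n+8)\bigr)^2=16u^2\bigl(DP+28(n+5)(n+8)\bigr). \]
Hence at each zero $u$ of $P$ we have $F''(u)=2P'(u)^2=\gamma u^2$, where $\gamma=896(n+5)(n+8)$. On the other hand $q_4''(u)=12u^2-12/(n+4)$. So the polynomial
\[ G=q_4-\frac{12}{\gamma}\,F \]
satisfies $G''=-12/(n+4)$ on $I(Y)$. It also satisfies condition (1) of Lemma~\ref{lem:key}, by \eqref{eq:const} and \eqref{eq:F}. Fix $\z\in Y$. The lemma, followed by the relation $\sum_{\y\in Y}q_4(\z\cdot\y)=0$, yields
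\[ \sum_{\y\in Y}(\z\cdot\y)^2=\frac{|Y|}{n},\qquad \sum_{\y\in Y}(\z\cdot\y)^4=\frac{3|Y|}{n(n+2)}. \]
In the sum $\sum_{\y\in Y}P(\z\cdot\y)$ only the term $\y=\z$ is non-zero. Therefore
\begin{align*}
(n+1)(n+5)&=|Y|\left(\frac{3D}{n(n+2)}-\frac{14(n+8)}{n}+21\right)\\
&=|Y|\,\frac{2(5n^2-19n+32)}{n(n+2)}.
\end{align*}
Substituting $|Y|=b_{n,\{8,4\}}$ gives $(n+6)(5n^2-19n+32)=126n$, that is,
\[ (n-1)(n+8)(5n-24)=0. \]
No integer $n\geq 3$ satisfies this equation.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

\noindent
In \cite{ZBBKY}, statement (b) of Section~\ref{sec:intro} is deduced from the growth of $b_{n,2e}$ and of $c_{n,2e}=-\min_{[-1,1]}Q_{n,2e}$ as $n\to\infty$. Our proof has no need of these asymptotics. For completeness we recover them, using the same Hermite limit as \cite{ZBBKY}, read off directly from \eqref{eq:q}. Let
\[ \mathit{He}_{2e}(u)=\sum_{j=0}^{e}\frac{(-1)^j(2e)!}{2^j\,j!\,(2e-2j)!}\,u^{2e-2j} \]
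be the monic Hermite polynomial, and put $m_e=-\min_{\mathbb{R}}\mathit{He}_{2e}$. Then $m_e>0$, because $\mathit{He}_{2e}$ has simple real zeros.

\begin{proposition}[{\cite[Theorem 5.1]{ZBBKY}}]
For fixed $e\geq 2$,
\[ \lim_{n\to\infty}\frac{c_{n,2e}}{n^e}=\frac{m_e}{(2e)!},\qquad \lim_{n\to\infty}\frac{b_{n,2e}}{n^e}=\frac{1}{m_e}. \]
\end{proposition}

\begin{proof}
By \eqref{eq:q}, $q_{2e}(1)\to1$, and $n^eq_{2e}(u/\sqrt{n})\to \mathit{He}_{2e}(u)$ coefficientwise. The minimum over $\mathbb{R}$ of a monic polynomial of degree $2e$ depends continuously on its coefficients, and $q_{2e}>0$ outside $[-1,1]$ by (G2). Hence $n^e\min_{[-1,1]}q_{2e}\to-m_e$, which gives the second limit. The first follows from $c_{n,2e}=Q_{n,2e}(1)/(b_{n,2e}-1)$ and
\[ Q_{n,2e}(1)=\binom{n+2e-1}{2e}-\binom{n+2e-3}{2e-2}\sim\frac{n^{2e}}{(2e)!}. \qedhere \]
\end{proof}

Section 7 of \cite{ZBBKY} examines six further index sets, among them $\{12,8,4\}$. We have not treated those here. Condition (2) of Lemma~\ref{lem:key} suggests how to approach them. If $T$ consists of $\ell$ even integers and the inner products of a tight design take at most $\ell$ absolute values, then (2) is a system of at most $\ell$ linear equations for the $\ell$ coefficients of $G=\sum_{k\in T}g_kq_k$. Whenever this system is solvable and the other hypotheses of the lemma hold, the design must have harmonic index $2$ as well.

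\begin{thebibliography}{99}

\bibitem{BOT2015}
{\sc E. Bannai, T. Okuda, M. Tagami},
Spherical designs of harmonic index $t$,
J. Approx. Theory 195 (2015), 1--18.

\bibitem{DGS1977}
{\sc P. Delsarte, J. M. Goethals, J. J. Seidel},
Spherical codes and designs,
Geom. Dedicata 6 (1977), 363--388.

\bibitem{LS1973}
{\sc P. W. H. Lemmens, J. J. Seidel},
Equiangular lines,
J. Algebra 24 (1973), 494--512.

\bibitem{N2011}
{\sc H. Nozaki},
A generalization of Larman--Rogers--Seidel's theorem,
Discrete Math. 311 (2011), 792--799.

\bibitem{OY2016}
{\sc T. Okuda, W.-H. Yu},
A new relative bound for equiangular lines and nonexistence of tight spherical designs of harmonic index 4,
European J. Combin. 53 (2016), 96--103. See also arXiv:1409.6995.

\bibitem{S1975}
{\sc G. Szeg\H{o}},
Orthogonal Polynomials,
4th edition, Amer. Math. Soc. Colloquium Publications 23 (1975).

\bibitem{V2001}
{\sc B. Venkov},
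R\'eseaux et designs sph\'eriques,
in: R\'eseaux euclidiens, designs sph\'eriques et formes modulaires, Monogr. Enseign. Math. 37 (2001), 10--86.

\bibitem{ZBBKY}
{\sc Y. Zhu, Ei. Bannai, Et. Bannai, K.-T. Kim, W.-H. Yu},
More on spherical designs of harmonic index $t$, arXiv:1507.05373 (2015).
Published as: On spherical designs of some harmonic indices, Electron. J. Combin. 24 (2017), no. 2, Paper 2.14. Section and theorem numbers refer to the arXiv version.

\end{thebibliography}
\end{document}
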